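\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{qe}{Question}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Asymptotics of the optimal Lebesgue constants\\ and of the optimal interpolation nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Let $\Lambda_n^*$ be the smallest Lebesgue constant of polynomial interpolation at $n$ points of an interval. We prove that
$$
\Lambda_n^*=\frac2\pi\Big(\ln n+\gamma+\ln\frac4\pi\Big)+\frac{\pi\ln n}{16n^2}+\frac{\mu}{n^2}+O\Big(\frac1{n^2\ln n}\Big),\qquad n\to\infty,
$$
where $\gamma$ is Euler's constant and $\mu\approx-0.0118$ is given by an explicit series. The best earlier estimate known to us for the remainder after the first term is $O((\ln\ln n/\ln n)^2)$. We also locate the optimal nodes. Their largest distance from the extended Chebyshev nodes has exact order $1/(n^2\ln n)$, and the term of this order is found for every node.

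The proof takes the critical values of the node polynomial as coordinates. In these coordinates the Jacobian of the local maxima of the Lebesgue function is, up to sign, the generator of a nearly reversible Markov chain. A maximum principle then lets us deform the Chebyshev nodes into the optimal ones while keeping track of the Lebesgue constant.

\vskip .3cm
\noindent{\it MSC2020:} 41A05; 41A44; 41A60; 65D05

\vskip .3cm
\noindent{\it Keywords:} Lebesgue constants; Landau constants; optimal interpolation nodes; Bernstein--Erd\H os problem; asymptotic expansion.

\section{Introduction and statement of results}

In 1913 Landau \cite{Landau} found the largest possible modulus of the $n$th partial sum of a power series bounded by one in the unit disc. It is
$$
G_n=\sum_{k=0}^n 16^{-k}\binom{2k}{k}^2 .
$$
Thus $G_n$ is the norm of the Taylor projection, which has the least norm among all projections of the disc algebra onto the polynomials of degree at most $n$; see \cite{GM}. These extremal constants are now very well understood. Watson \cite{Watson} obtained their asymptotic expansion. Li, Liu, Xu and Zhao \cite{LLXZ} proved that the expansion in powers of $1/(n+3/4)$ is enveloping: each remainder has the sign of the first omitted term and is smaller in size. A companion result is in \cite{ZLZ}.

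On an interval, the corresponding extremal problem for interpolating projections goes back to Bernstein \cite{Bernstein}, and much less is known about it. It is convenient to label $n\ge3$ nodes by half-integers and the gaps between them by integers. Put
$$
\cN=\{\tfrac12,\tfrac32,\dots,n-\tfrac12\},\qquad \cI=\{1,2,\dots,n-1\},
$$
and let $t=(t_k)_{k\in\cN}$ be real and strictly decreasing in $k$. The Lebesgue function and its local maxima are
$$
L(x)=\sum_{k\in\cN}|\ell_k(x)|,\quad \ell_k(x)=\prod_{l\ne k}\frac{x-t_l}{t_k-t_l},\qquad
\lambda_j(t)=\max_{t_{j+1/2}\le x\le t_{j-1/2}}L(x),\quad j\in\cI .
$$
The {\it optimal Lebesgue constant} $\Lambda_n^*$ is the minimum of $\max_{[-1,1]}L$ over all nodes in $[-1,1]$. An affine map of the nodes does not change the numbers $\lambda_j$, and the extreme nodes can be mapped to $\pm1$. Hence
$$
\Lambda_n^*=\min_t\max_{j\in\cI}\lambda_j(t).
$$
Unlike $G_n$, this constant is not given by any known formula. It has been studied through bounds and through asymptotic approximations.

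\subsection{Bounds and equioscillation}

Erd\H os \cite{Erdos} proved that $\Lambda_n^*=\frac2\pi\ln n+O(1)$. Bernstein and Erd\H os conjectured that the optimal nodes are characterized by the equality of all the $\lambda_j$. This was established in 1978 by Kilgore \cite{Kilgore} and by de Boor and Pinkus \cite{BP}. We shall use their theorem, together with an elementary fact from \cite{LR}.

\begin{prop}\label{P1}
{\rm(i) (Luttmann and Rivlin)} The function $L$ has exactly one local maximum between two consecutive nodes.

{\rm(ii) (Kilgore; de Boor and Pinkus)} There is exactly one system $t^*$ with extreme nodes $\pm1$ for which $\lambda_1=\dots=\lambda_{n-1}$. Every other system $t$ with extreme nodes $\pm1$ satisfies
$$
\min_j\lambda_j(t)<\lambda_1(t^*)=\Lambda_n^*<\max_j\lambda_j(t).
$$
\end{prop}

We call $t^*$ the {\it optimal nodes}. For $p\in\cN\cup\cI$ write
$$
\theta_p=\frac{p\pi}n,\qquad z_p=\cos\theta_p,\qquad m_p=\min(p,n-p).
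$$
Then $z=(z_k)_{k\in\cN}$ are the zeros of the Chebyshev polynomial $T_n$, and the $z_j$, $j\in\cI$, are its critical points. The points $\hat t_k=z_k/z_{1/2}$ are the {\it extended Chebyshev nodes}. With their help Brutman \cite{Brutman} showed that
$$
\tfrac12+\tfrac2\pi\ln n<\Lambda_n^*<\tfrac34+\tfrac2\pi\ln n ,
$$
and G\"unttner \cite{Gunttner} gave sharper estimates. Bounds obtained from these nodes cannot become exact, since $\lambda_1(z)-\min_j\lambda_j(z)$ tends to a positive limit.

\subsection{Asymptotic approximations}

For the Chebyshev nodes the Lebesgue constant is an explicit sum. Shivakumar and Wong \cite{SW} found its enveloping expansion, a result recalled in \cite{LLXZ} as a precedent for the one on $G_n$. Those nodes, however, are not optimal. For the optimum itself, the strongest result we know is due to V\'ertesi \cite{Vertesi}; see also \cite{SV,Survey}. It states that
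\begin{equation}\label{vertesi}
\Lambda_n^*=\chi_n+O\bigg(\Big(\frac{\ln\ln n}{\ln n}\Big)^2\bigg),\qquad
\chi_n:=\frac2\pi\Big(\ln n+\gamma+\ln\frac4\pi\Big).
\end{equation}

\subsection{A question and numerical evidence}

The values $\Lambda_3^*=5/4$ and $\Lambda_4^*=1.4229\ldots$ are known exactly; see \cite{Rack,Survey}. They are already close to $\chi_3=1.2206\ldots$ and $\chi_4=1.4037\ldots$. On the other hand, the error term in \eqref{vertesi} is much larger than $\chi_{n+1}-\chi_n$, so that formula does not even distinguish consecutive constants.

\begin{qe}\label{Q1}
What is the true size of $\Lambda_n^*-\chi_n$, and where are the optimal nodes?
\end{qe}

\subsection{Statement of results}

We answer both parts of Question \ref{Q1} asymptotically. Let $\psi=\Gamma'/\Gamma$, and for $m=1,2,\dots$ put
\begin{equation}\label{em}
e_m=\ln2-\sum_{l=m+1}^{2m}\frac1{l-1/2}=\ln2+\psi(m+\tfrac12)-\psi(2m+\tfrac12).
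\end{equation}
The convexity of $1/x$ gives $e_m>0$. Since $\psi(x+\frac12)=\ln x+\frac1{24x^2}+O(x^{-4})$, we also have $e_m=\frac1{32m^2}+O(m^{-4})$.

\begin{thm}\label{T1}
As $n\to\infty$,
\begin{equation}\label{main}
\Lambda_n^*=\frac2\pi\Big(\ln n+\gamma+\ln\frac4\pi\Big)+\frac{\pi\ln n}{16n^2}+\frac\mu{n^2}+O\Big(\frac1{n^2\ln n}\Big),
\end{equation}
where
\begin{equation}\label{mu}
\mu=\frac\pi{16}(\gamma-\ln\pi)+\frac{7\pi}{288}+\frac1{4\pi}-\frac4\pi\sum_{m=1}^\infty m\,e_m\,\psi'(m+\tfrac12)\approx-0.0118 .
\end{equation}
\end{thm}

For $n=3$ and $n=4$ the explicit terms of \eqref{main} give $1.2433$ and $1.4201$.

By uniqueness, the optimal nodes satisfy $t^*_{n-k}=-t_k^*$, so it is enough to describe half of them. Define
$$
\sigma_k=\sum_{m=1}^\infty\frac{m^2e_m}{m^2-k^2},\qquad k=\tfrac12,\tfrac32,\dots .
$$

\begin{thm}\label{T2}
Uniformly for $k\in\cN$ with $k\le n/2$,
\begin{equation}\label{nodes}
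t_k^*=\hat t_k+\frac{2(\sigma_{1/2}\,\hat t_k-\sigma_k)}{n^2\ln n}+O\Big(\frac1{n^2\ln^2n}\Big).
\end{equation}
Moreover, the polynomial of degree $n$ with zeros $t^*$ can be normalized so that its maximum modulus in the $j$th gap is
\begin{equation}\label{heights}
1-\frac{e_{m_j}}{\ln n}+O\Big(\frac1{m_j^{3/2}\ln^2n}\Big),\qquad j\in\cI .
\end{equation}
\end{thm}

Here $\sigma_{1/2}>0$ and $\sigma_k\to0$ as $k\to\infty$. Taking $k$ near $n/3$, we see that $\max_k|t_k^*-\hat t_k|$ has exact order $1/(n^2\ln n)$.

Theorem \ref{T1} also gives an enveloping bound of the kind known for $G_n$, and a regularity property of the sequence $\Lambda_n^*$.

\begin{thm}\label{T3}
For all sufficiently large $n$,
$$
\chi_n<\Lambda_n^*<\chi_n+\frac{\pi\ln n}{16n^2}\qquad\text{and}\qquad
0<\Lambda_{n+1}^*-\Lambda_n^*<\Lambda_n^*-\Lambda_{n-1}^* .
$$
\end{thm}

The first assertion follows from \eqref{main} because $\mu<0$. Indeed, the first three terms of \eqref{mu} add up to less than $0.045$. The series has positive terms, and the four listed in Table \ref{table1} already contribute more than $0.047$ after multiplication by $4/\pi$. For the second assertion, \eqref{main} shows that the first and second differences of $\Lambda_n^*$ are asymptotic to $2/(\pi n)$ and $-2/(\pi n^2)$.

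\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$m$&1&2&3&4\\ \hline
$e_m$&0.026481&0.007433&0.003392&0.001927\\
$m\,e_m\,\psi'(m+\frac12)$&0.024754&0.007290&0.003362&0.001917\\ \hline
\end{tabular}
\caption{The first terms of the series in \eqref{mu}.}\label{table1}
\end{table}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

We start from the Chebyshev nodes and move them so that all the differences $\lambda_i-\lambda_j$ shrink linearly to zero. The idea of studying the $\lambda_j$ through their Jacobian comes from \cite{Kilgore,BP}, and the use of critical values as coordinates for real polynomials goes back to Davis \cite{Davis}. The new point is the form that the Jacobian takes in these coordinates. It is described in Lemma \ref{L2}, whose proof is postponed to Section \ref{S3}. The other two lemmas are proved here.

Throughout, $n$ is large, and the constants in $O$, $\ll$ and $\asymp$ are absolute. The letters $k,l$ denote elements of $\cN$, and $i,j$ denote elements of $\cI$. In a formula that involves two distinct indices $p,q\in\cN\cup\cI$, we abbreviate
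$$
r=|p-q|,\qquad M=m_p+m_q+r .
$$
Since $|m_p-m_q|\le r$, we have $M\asymp m_p+r$. The product formula for a difference of cosines gives
\begin{equation}\label{dist}
|z_p-z_q|\asymp\frac{rM}{n^2},\qquad \sin\theta_p\asymp\frac{m_p}n .
\end{equation}
For fixed $p$, summation over $q\ne p$ yields
\begin{equation}\label{sums}
\sum_q\frac1{rM}\ll m_p^{-3/4},\quad \sum_q\frac1{rM^{3/4}}\ll m_p^{-2/3},\quad
\sum_q\frac1{rM^{1/2}}\ll1,\quad \sum_q\frac1{m_q\,rM}\ll m_p^{-7/4}.
\end{equation}
To see this, split the first three sums at $r=m_p$ and the last one at $m_q=m_p/2$.

\subsection{The Chebyshev nodes}

For a system $t$, let $\omega(x)=2^{n-1}\prod_k(x-t_k)$, and let $c_j$ be the zero of $\omega'$ in the $j$th gap. Thus
\begin{equation}\label{crit}
\sum_k\frac1{t_k-c_j}=0 .
\end{equation}
Put
$$
\rho_k=\frac1{|\omega'(t_k)|},\qquad
\frac1{\beta_j}=-\frac{\omega''(c_j)}{\omega(c_j)}=\sum_k\frac1{(t_k-c_j)^2},\qquad
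g_{jk}=\frac{\sin\theta_j}n\,\frac{\rho_k}{(t_k-c_j)^2}.
$$
We need three sums of the numbers $g_{jk}$:
$$
\Gamma_j=\sum_kg_{jk},\qquad D_j=\sum_{k<j}g_{jk}-\sum_{k>j}g_{jk},\qquad
\Gamma_{ij}=\sum_{k:\ (k-j)(j-i)>0}g_{ik}\quad(i\ne j).
$$
The last sum runs over the nodes that lie beyond the gap $j$ when seen from the gap $i$. A superscript $0$ refers to $t=z$. In that case $\omega=T_n$, and
$$
c_j^0=z_j,\qquad \rho_k^0=\frac{\sin\theta_k}n,\qquad \beta_j^0=\frac{\sin^2\theta_j}{n^2}.
$$
Finally, let $\tau(p)=\pi^{-2}\psi'(p+\frac12)$, so that $\tau(p)\asymp1/p$ for $p\ge1$.

\begin{lem}\label{L1}
With $m=m_j$, we have
\begin{equation}\label{L0}
L^0(z_j)=\chi_n-\frac\pi{144n^2}+\frac\pi{16n^2\sin^2\theta_j}+\frac2\pi\Big(e_m-\frac1{32m^2}\Big)+O(n^{-4}),
\end{equation}
\begin{equation}\label{G0}
\Gamma_j^0\ge\tfrac35,\qquad \Gamma_j^0=1-2\tau(m)+O(n^{-1}),\qquad D_j^0=-\frac{\cot\theta_j}{\pi n}+O(m^{-3}),
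\end{equation}
\begin{equation}\label{G00}
\Gamma_{ij}^0\le\tfrac1{10},\qquad \Gamma_{ij}^0\ll r^{-1},\qquad \Gamma_{ij}^0=\tau(r)+O(m_i^{-1}).
\end{equation}
\end{lem}

\noindent{\bf Proof:}
In \eqref{L0} and \eqref{G0} we may assume by symmetry that $j\le n/2$. In this proof $\nu$ runs over half-integers. Let $S(p)=\sum_{0<\nu<p}\cot\frac{\nu\pi}{2n}$, and note that $S(n+j)=S(n-j)$. The identity
$$
\frac{2\sin\theta_k}{z_j-z_k}=\cot\frac{\theta_k-\theta_j}2+\cot\frac{\theta_k+\theta_j}2
$$
leads, as in \cite{Brutman,Gunttner}, to
\begin{equation}\label{cotsum}
L^0(z_j)=\sum_k\frac{\sin\theta_k}{n|z_j-z_k|}=\frac{S(n-j)+S(j)-S(2j)}n .
\end{equation}
Apply the midpoint Euler--Maclaurin formula to $\cot x-1/x$, which is analytic on $[0,\pi/2]$. For integers $1\le p\le n$ we obtain
$$
\frac\pi{2n}S(p)=E(p)+\ln\sin\frac{p\pi}{2n}+\ln\frac{8n}\pi+\gamma+\frac{\pi^2}{96n^2}\Big(\csc^2\frac{p\pi}{2n}-\frac13\Big)+O(n^{-4}),
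$$
where $E(p)=\psi(p+\frac12)-\ln p-\frac1{24p^2}\ll p^{-4}$. Insert this into \eqref{cotsum}. Since
$$
\csc^2\tfrac\theta2+\sec^2\tfrac\theta2-\csc^2\theta=3\csc^2\theta,\qquad E(j)-E(2j)=e_j-\frac1{32j^2},
$$
the result is \eqref{L0}.

Next put $\varphi(\nu)=(2n)^{-2}\csc^2\frac{\nu\pi}{2n}$. Then
$$
g_{jk}^0=\varphi(k-j)-\varphi(k+j),\qquad \varphi(2n-\nu)=\varphi(\nu),\qquad \sum_{0<\nu<n}\varphi(\nu)=\frac12 .
$$
For integers $1\le p\le n$ let $Q(p)=\sum_{p<\nu<n}\varphi(\nu)$. We have
$$
Q(p)\le\tfrac12-\varphi(\tfrac12)\le\tfrac12-4\pi^{-2}<\tfrac1{10}.
$$
On $(0,n]$ one has $\varphi(\nu)=(\pi\nu)^{-2}+O(n^{-2})$ and $\varphi''(\nu)\ll\nu^{-4}$. Therefore
$$
Q(p)=\tau(p)+O(n^{-1}),\qquad Q(p)=\frac1{2\pi n}\cot\frac{p\pi}{2n}+O(p^{-3}).
$$
Summing the expression for $g^0_{jk}$ gives
$$
\Gamma_j^0=1-2Q(j)-2Q(n-j),\qquad D_j^0=2Q(2j)+2Q(n-j)-2Q(j),
$$
and \eqref{G0} follows. In the same way,
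$$
0\le Q(r)-\Gamma_{ij}^0\le2Q(i)+2Q(n-i),
$$
which gives \eqref{G00}.\hfill$\Box$

\subsection{The linearized problem}

With a vector $u\in\mathbb R^{\cI}$ we associate the node velocities
\begin{equation}\label{vel}
v_k(t,u)=\sum_i\frac{\beta_iu_i}{t_k-c_i}.
\end{equation}
By \eqref{crit} and partial fractions, $\sum_k(t_k-c_i)^{-1}(t_k-c_j)^{-1}=0$ for $i\ne j$. So, when the nodes move with these velocities,
\begin{equation}\label{cv}
\frac d{ds}\ln|\omega(c_j)|=\sum_k\frac{v_k}{t_k-c_j}=u_j .
\end{equation}
In other words, $u$ is the rate of change of the logarithms of the critical values.

Introduce the boxes and the weights
$$
\cB_\delta=\{t:\ |t_k-z_k|\le\delta n^{-2}\text{ for all }k\},\qquad
w_j^0=\frac{\sin\theta_j}n\,\Gamma_j^0\asymp\frac{m_j}{n^2}.
$$

\begin{lem}\label{L2}
There is an absolute constant $\delta_0>0$ such that the following holds for large $n$, $0\le\delta\le\delta_0$ and $t\in\cB_\delta$.

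{\rm(a)} $|t_k-c_j|=|z_k-z_j|(1+O(\delta))\asymp rM/n^2$ and $\beta_j=\beta_j^0(1+O(\delta))\asymp m_j^2/n^4$.

{\rm(b)} The function $\lambda_j$ is smooth, and its derivative in the direction $v(t,u)$ is
\begin{equation}\label{A}
(Au)_j=\sum_{i\ne j}K_{ji}(u_j-u_i).
\end{equation}
The coefficients $K_{ji}$ are smooth functions of $t$, and
\begin{equation}\label{K}
K_{ji}\asymp\frac{m_i}{rM},\qquad \sum_{i\ne j}K_{ji}=\frac2\pi\ln n+O(1+\delta\ln n).
\end{equation}

{\rm(c)} There are weights $w_j=w_j(t)$ such that
\begin{equation}\label{rev}
\frac{w_j}{w_j^0}=1+O\Big(\frac{\delta+1/\ln n}{m_j^{3/4}}\Big),\qquad
\sum_{i\ne j}|w_jK_{ji}-w_iK_{ij}|\ll\frac{m_j^{1/3}}{n^2}.
\end{equation}

{\rm(d)} At the Chebyshev nodes,
$$
\lambda_j^0=L^0(z_j)+\frac{(D_j^0)^2}{2L^0(z_j)}\Big(1+O\Big(\frac1{\ln n}\Big)\Big).
$$
\end{lem}

Thus $-A$ generates a Markov chain on the gaps, and by (c) the chain is nearly reversible.

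From now on let $f_j=\lambda_j^0-\chi_n$. Combining (d) with Lemma \ref{L1}, and writing $m=m_j$, we get
\begin{equation}\label{f}
f_j=-\frac\pi{144n^2}+\frac\pi{16n^2\sin^2\theta_j}+\frac2\pi\Big(e_m-\frac1{32m^2}\Big)+\frac{\cot^2\theta_j}{4\pi n^2\ln n}
+O\Big(\frac1{m^4\ln n}+\frac1{m^2\ln^2n}\Big).
\end{equation}
In particular,
\begin{equation}\label{f2}
f_j=\frac2\pi e_m+O\Big(\frac1{n^2}+\frac1{m^2\ln n}\Big)\ll m^{-2}.
\end{equation}

\subsection{A maximum principle}

For $y\in\mathbb R^{\cI}$ write $\langle y\rangle=\sum_jm_jy_j\big/\sum_jm_j$. The next lemma combines a barrier with Doeblin's classical minorization argument for Markov chains.

\begin{lem}\label{L3}
Let $t\in\cB_{\delta_0}$. For every $h\in\mathbb R^{\cI}$ there is a unique pair $(u,\kappa)\in\mathbb R^{\cI}\times\mathbb R$ with
$$
(Au)_j=\kappa-h_j\quad(j\in\cI),\qquad \langle u\rangle=0 .
$$
If $|h_j|\le Hm_j^{-7/4}$ for all $j$, then
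$$
|u_j|\ll\frac{H}{m_j^{3/2}\ln n},\qquad |\kappa|\ll\frac{H}{n^{3/2}\ln n}.
$$
\end{lem}

\noindent{\bf Proof:}
By \eqref{K}, $K_{ji}\gg m_i/n^2$. Hence, if a vector $y$ attains its maximum at $j$, then
\begin{equation}\label{maxp}
(Ay)_j\ge c\,(\max y-\langle y\rangle)\ge0
\end{equation}
with an absolute constant $c>0$.

We estimate $(AW)_j$ from below for $W_j=m_j^{-3/2}$. Negative terms in \eqref{A} occur only when $m_i<m_j$. There are $O(m_j)$ indices with $m_j/2\le m_i<m_j$, and for each of them $K_{ji}\ll1/r$ and $W_i-W_j\ll rm_j^{-5/2}$. For $m_i<m_j/2$ we have $K_{ji}W_i\ll m_i^{-1/2}m_j^{-2}$. So the negative terms add up to $O(W_j)$. For the indices $i$ in the same half of $\cI$ as $j$ with $m_i\ge2m_j$, we have $K_{ji}\gg1/m_i$ and $W_j-W_i\ge W_j/2$. Therefore
$$
(AW)_j\ge W_j\Big(2c_1\ln\frac n{m_j}-C_1\Big)\ge c_1W_j\ln\frac n{m_j}-C_2n^{-3/2}
$$
with absolute positive constants. The last step holds because $c_1\ln(n/m_j)<C_1$ forces $m_j\gg n$.

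Now $\ln n\ll m_j^{1/4}\ln(n/m_j)$. So, for a suitable absolute constant $C_3$, the vector $V=C_3HW/\ln n$ satisfies
$$
(AV)_j\ge|h_j|-\varepsilon,\qquad \varepsilon=\frac{C_2C_3H}{n^{3/2}\ln n}.
$$
If $(u,\kappa)$ is a solution, then $A(\pm u-V)\le\varepsilon\pm\kappa$ at every index. By \eqref{maxp},
$$
0\le c\,\big(\max(\pm u-V)+\langle V\rangle\big)\le\varepsilon\pm\kappa .
$$
It follows that $|\kappa|\le\varepsilon$ and $|u_j|\le V_j+2\varepsilon/c$, which are the required bounds. The case $H=0$ shows that the square linear system for $(u,\kappa)$ is injective. It is therefore uniquely solvable.\hfill$\Box$

\subsection{Proof of Theorem \ref{T1}}

For $t\in\cB_{\delta_0}$ let $(u(t),\kappa(t))$ be the pair given by Lemma \ref{L3} for the fixed right-hand side $h=f$. It depends smoothly on $t$, and by \eqref{f2},
\begin{equation}\label{ub}
|u_j|\ll\frac1{m_j^{3/2}\ln n},\qquad|\kappa|\ll n^{-3/2}.
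\end{equation}
Lemma \ref{L2}(a) and \eqref{sums} give
\begin{equation}\label{vb}
\sum_i\frac{\beta_i|u_i|}{|t_k-c_i|}\ll\frac1{n^2\ln n}\sum_i\frac{m_i^{1/2}}{rM}\ll\frac1{n^2\ln n}.
\end{equation}
Consequently the solution of
\begin{equation}\label{ode}
\frac{dt}{ds}=v(t,u(t)),\qquad t(0)=z,
\end{equation}
exists for $0\le s\le1$ and stays in a box $\cB_\delta$ with $\delta\ll1/\ln n$. Along it, $d\lambda_j/ds=\kappa-f_j$. At $s=1$ all the local maxima are thus equal to $\chi_n+\int_0^1\kappa\,ds$. By Proposition \ref{P1}, $t(1)$ is an affine image of $t^*$, and
\begin{equation}\label{exact}
\Lambda_n^*=\chi_n+\int_0^1\kappa(t(s))\,ds .
\end{equation}

To evaluate $\kappa$, multiply the equation $(Au)_j=\kappa-f_j$ by $w_j$ and sum over $j$. By \eqref{rev} and \eqref{ub},
$$
\sum_jw_j(\kappa-f_j)=\sum_ju_j\sum_{i\ne j}(w_jK_{ji}-w_iK_{ij})\ll\frac1{n^2\ln n}\sum_jm_j^{-7/6}\ll\frac1{n^2\ln n}.
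$$
Replacing $w_j$ by $w_j^0$ on the left causes an error of order at most
$$
\frac1{n^2\ln n}\sum_jm_j^{1/4}\big(n^{-3/2}+m_j^{-2}\big)\ll\frac1{n^2\ln n}.
$$
Hence \eqref{exact} becomes
\begin{equation}\label{mean}
\Lambda_n^*=\chi_n+\frac{\sum_jw_j^0f_j}{\sum_jw_j^0}+O\Big(\frac1{n^2\ln n}\Big).
\end{equation}

It remains to compute this mean. By \eqref{G0} and \eqref{f2},
$$
\sum_jw_j^0=\frac2\pi+O(n^{-1}),\qquad \sum_jw_j^0|f_j|\ll\frac{\ln n}{n^2}.
$$
So, within the error of \eqref{mean}, the mean equals $X_1+X_2$, where
$$
X_1=\frac\pi{2n}\sum_jf_j\sin\theta_j,\qquad X_2=-\frac\pi n\sum_j\tau(m_j)f_j\sin\theta_j .
$$
We use $\sin\theta_j=\pi m_j/n+O(m_j^3/n^3)$, and the fact that every value $m<n/2$ is taken twice by $m_j$. Then \eqref{f2} gives
\begin{equation}\label{X2}
n^2X_2=-\frac4\pi\sum_{m=1}^\infty m\,e_m\,\psi'(m+\tfrac12)+O\Big(\frac1{\ln n}\Big).
\end{equation}
For $X_1$ we need the formula
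$$
\frac\pi{2n}\sum_j\csc\theta_j=\ln n+\gamma+\ln\frac2\pi+O(n^{-1}),
$$
obtained by subtracting $1/\theta+1/(\pi-\theta)$ from $\csc\theta$. Taking the terms of \eqref{f} in order, we find
\begin{equation}\label{X1}
n^2X_1=-\frac\pi{144}+\frac\pi{16}\Big(\ln n+\gamma+\ln\frac2\pi\Big)+2\pi\sum_{m=1}^\infty\Big(me_m-\frac1{32m}\Big)+\frac1{4\pi}+O\Big(\frac1{\ln n}\Big).
\end{equation}

The series in \eqref{X1} can be summed. The duplication formula gives $e_m=\psi(m+\frac12)-\frac12\psi(m+\frac14)-\frac12\psi(m+\frac34)$, and summation by parts yields
$$
\sum_{m=1}^Nme_m=\frac{N(N+1)}2e_{N+1}+\sum_{m=1}^N\Big(\frac{1/8}{m+1/2}-\frac{3/64}{m+1/4}-\frac{3/64}{m+3/4}\Big).
$$
Since $\psi(\frac32)=2-\gamma-2\ln2$ and $\psi(\frac54)+\psi(\frac74)=\frac{16}3-2\gamma-6\ln2$, the right-hand side is
$$
\frac1{64}+\frac{\ln N+\gamma-\ln2}{32}+o(1).
$$
The series in \eqref{X1} therefore equals $\frac1{64}-\frac{\ln2}{32}$. Adding \eqref{X2} and \eqref{X1} proves Theorem \ref{T1}.\hfill$\Box$

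\subsection{Proof of Theorem \ref{T2}}

We stay on the trajectory \eqref{ode}, where $\delta\ll1/\ln n$. Put $\tilde u_j=-e_{m_j}/\ln n$. By \eqref{K}, the last estimate in \eqref{sums}, and \eqref{f2},
$$
(A\tilde u)_j=\tilde u_j\sum_{i\ne j}K_{ji}-\sum_{i\ne j}K_{ji}\tilde u_i=-f_j+O\Big(\frac1{m_j^{7/4}\ln n}\Big).
$$
Thus Lemma \ref{L3} applies, with $H\ll1/\ln n$, to the vector with entries $u_j-\tilde u_j+\langle\tilde u\rangle$. As $\langle\tilde u\rangle\ll n^{-2}$, we obtain
\begin{equation}\label{uu}
u_j=-\frac{e_{m_j}}{\ln n}+O\Big(\frac1{m_j^{3/2}\ln^2n}\Big)
\end{equation}
uniformly in $s$. Integration of \eqref{cv} now gives \eqref{heights}.

Next insert \eqref{uu} and Lemma \ref{L2}(a) into \eqref{vel}, estimate the errors as in \eqref{vb}, and integrate. The result is
$$
t_k(1)=z_k-\frac{Z_k}{n^2\ln n}+O\Big(\frac1{n^2\ln^2n}\Big),\qquad
Z_k=\sum_i\frac{e_{m_i}\sin^2\theta_i}{z_k-z_i}=-Z_{n-k}.
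$$
We claim that $Z_k=2\sigma_k+O(n^{-1/4})$ for $k\le n/2$. The terms with index $i$ in $Z_k$ and in $\sigma_k$ are $O(1/(r(k+r)))$, where $r=|i-k|$. If $k\ge n^{1/3}$, both sums are therefore $O(k^{-3/4})=O(n^{-1/4})$. If $k<n^{1/3}$, the terms with $i>n^{1/2}$ contribute $O(n^{-1/2})$, while for $i\le n^{1/2}$
$$
\frac{\sin^2\theta_i}{z_k-z_i}=\frac{2i^2}{i^2-k^2}\big(1+O(n^{-1})\big).
$$
This proves the claim. Finally, apply the affine map that sends the extreme nodes of $t(1)$ to $\pm1$. Since $z_{1/2}=1+O(n^{-2})$, we arrive at \eqref{nodes}.\hfill$\Box$

\section{Proof of Lemma \ref{L2}}\label{S3}

There are four steps. In Section \ref{S31} we compare a system in $\cB_\delta$ with the Chebyshev nodes. In Section \ref{S32} we locate the maxima of its Lebesgue function. Section \ref{S33} contains an exact formula for $K_{ji}$, and Section \ref{S34} derives the estimates from that formula.

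\subsection{Distortion}\label{S31}

Choose $\delta_0$ so small that, by \eqref{dist}, all systems in $\cB_{\delta_0}$ are strictly ordered. It will be decreased finitely many times. Differentiating \eqref{crit} gives
$$
\frac{\partial c_j}{\partial t_k}=\frac{\beta_j}{(t_k-c_j)^2}.
$$
These numbers are positive, and their sum over $k$ is one. Integrating along the segment from $z$ to $t$, we get $|c_j-z_j|\le\delta n^{-2}$.

By \eqref{dist}, the distance between any two of the points $t_k$, $c_j$ is therefore the corresponding $|z_p-z_q|$ multiplied by $1+O(\delta/(rM))$. Multiplying such factors and using the first estimate in \eqref{sums}, we obtain
\begin{equation}\label{dis}
\frac{\rho_k}{\rho_k^0}=1+O(\delta m_k^{-3/4}),\qquad |\omega(c_j)|=1+O(\delta m_j^{-3/4}),\qquad
\frac{\beta_j}{\beta_j^0}=1+O(\delta m_j^{-1}).
\end{equation}
This proves (a).

It also follows that $g_{jk}=g_{jk}^0(1+O(\delta m_k^{-3/4}))$. Since $g_{jk}^0\asymp m_jm_k/(rM)^2$,
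$$
\sum_k|g_{jk}-g_{jk}^0|\ll\delta\sum_k\frac{m_jm_k^{1/4}}{r^2M^2}\ll\delta m_j^{-3/4}.
$$
Together with Lemma \ref{L1}, this gives
\begin{equation}\label{GD}
\Gamma_j=\Gamma_j^0\big(1+O(\delta m_j^{-3/4})\big),\qquad D_j\ll m_j^{-3/4},
\end{equation}
and, for small $\delta_0$,
\begin{equation}\label{ratio}
0\le\frac{\Gamma_{ij}}{\Gamma_i}\le\frac14,\qquad \frac{\Gamma_{ij}}{\Gamma_i}=\tau(r)+O(M^{-3/4}).
\end{equation}
To check the last formula, consider two cases. If $r\le m_i$, then $M\asymp m_i$, while $\Gamma_{ij}=\tau(r)+O(m_i^{-3/4})$ and $\Gamma_i=1+O(m_i^{-3/4})$. If $r>m_i$, then $M\asymp r$, and both $\Gamma_{ij}/\Gamma_i$ and $\tau(r)$ are $O(1/r)$.

\subsection{The local maxima}\label{S32}

Write
$$
L(x)=|\omega(x)|R(x),\qquad R(x)=\sum_k\frac{\rho_k}{|x-t_k|},
$$
and put $\Delta=m_j/n^2$, so that $\beta_j\asymp\Delta^2$. Let $|x-c_j|\le c\Delta$ with a small absolute constant $c$. Then $|x-t_k|\asymp|z_j-z_k|\gg\Delta$ for all $k$. Comparing term by term with the Chebyshev case, we find
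$$
R(x)\asymp L^0(z_j)\asymp\ln n,\qquad R'(x)\ll\Delta^{-1},\qquad R''(x)\ll\Delta^{-2}.
$$
Also $(\ln|\omega|)'(c_j)=0$ and $(\ln|\omega|)''(x)=-\sum_k(x-t_k)^{-2}$. Hence
$$
(\ln L)'(c_j)=\frac{nD_j}{R(c_j)\sin\theta_j},\qquad
(\ln L)''(x)=-\frac1{\beta_j}\Big(1+O\Big(\frac{|x-c_j|}\Delta+\frac1{\ln n}\Big)\Big).
$$
For large $n$, the function $L$ thus has a nondegenerate local maximum at a point $x_j$ with
\begin{equation}\label{xj}
|x_j-c_j|\ll\frac{\Delta|D_j|}{\ln n}\ll\frac{\Delta}{m_j^{3/4}\ln n}.
\end{equation}
By Proposition \ref{P1}(i), $\lambda_j=L(x_j)$. The implicit function theorem shows that $x_j$ and $\lambda_j$ are smooth in $t$.

Taylor's formula gives
$$
\ln\frac{\lambda_j}{L(c_j)}=\frac{\beta_j}2\Big(\frac{nD_j}{R(c_j)\sin\theta_j}\Big)^2\Big(1+O\Big(\frac1{\ln n}\Big)\Big).
$$
At $t=z$ we have $\beta_j=n^{-2}\sin^2\theta_j$ and $R(c_j)=L^0(z_j)$, and (d) follows.

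Similarly, $\ln|\omega(x_j)/\omega(c_j)|\ll(x_j-c_j)^2/\Delta^2$. So \eqref{dis} and \eqref{xj} imply
\begin{equation}\label{aj}
a_j:=|\omega(x_j)|=1+O\Big(\frac{\delta+1/\ln n}{m_j^{3/4}}\Big).
\end{equation}

\subsection{The derivative}\label{S33}

Fix $i\ne j$, and let $u$ be the $i$th unit vector. Each node then has velocity $\beta_i/(t_k-c_i)$. Because $L'(x_j)=0$, we may compute the derivative of $\lambda_j$ while giving the point $x=x_j$ any velocity we like. We choose $\beta_i/(x-c_i)$. If two points $y,y'$ move by this rule, then
$$
\frac d{ds}\ln|y-y'|=-\frac{\beta_i}{(y-c_i)(y'-c_i)}.
$$
Therefore, by \eqref{crit},
$$
\frac d{ds}\ln|\ell_k(x)|=\beta_i\Big(\frac1{t_k-c_i}-\frac1{x-c_i}\Big)\sum_{l\ne k}\frac1{t_l-c_i}
=\frac{\beta_i(t_k-x)}{(x-c_i)(t_k-c_i)^2}.
$$
Multiply by $|\ell_k(x_j)|=a_j\rho_k/|x_j-t_k|$ and sum over $k$. This gives
$$
\frac{d\lambda_j}{ds}=\frac{a_j\beta_i}{x_j-c_i}\sum_k\frac{\rho_k\sgn(t_k-x_j)}{(t_k-c_i)^2}.
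$$
The sign of $t_k-x_j$ equals that of $c_i-x_j$, except for the indices $k$ that occur in $\Gamma_{ij}$. Thus $d\lambda_j/ds=-K_{ji}$, where
\begin{equation}\label{Kexact}
K_{ji}=\frac{a_jb_i}{|x_j-c_i|}\Big(1-\frac{2\Gamma_{ij}}{\Gamma_i}\Big),\qquad b_i=\frac{n\beta_i\Gamma_i}{\sin\theta_i}.
\end{equation}

Now let $u=(1,\dots,1)$. With $\bar t$ the mean of the nodes, we have the partial fraction expansion
$$
\frac{\omega(x)}{\omega'(x)}=\frac{x-\bar t}n-\sum_i\frac{\beta_i}{x-c_i}.
$$
Setting $x=t_k$ shows that $v_k=(t_k-\bar t)/n$. This is an affine motion, so it does not change $\lambda_j$. Formula \eqref{A} now follows by linearity.

\subsection{The coefficients}\label{S34}

By \eqref{dis} and \eqref{GD},
\begin{equation}\label{bi}
b_i=w_i^0\big(1+O(\delta m_i^{-3/4})\big)\asymp\frac{m_i}{n^2}.
\end{equation}
By \eqref{xj},
$$
\frac{|x_j-c_i|}{|c_j-c_i|}-1\ll\frac{m_j^{1/4}}{rM\ln n}\ll\frac{M^{-3/4}}{\ln n}.
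$$
Combine these facts with \eqref{ratio}, \eqref{aj} and \eqref{Kexact}. We obtain $K_{ji}\asymp m_i/(rM)$, and more precisely
\begin{equation}\label{Kas}
K_{ji}=\frac{a_jb_i}{|c_j-c_i|}\big(1-2\tau(r)+O(M^{-3/4})\big).
\end{equation}

Define $w_j=b_j/a_j$. The first part of \eqref{rev} follows from \eqref{aj} and \eqref{bi}. The main term of $w_jK_{ji}$ in \eqref{Kas} is symmetric in $i$ and $j$, so
$$
|w_jK_{ji}-w_iK_{ij}|\ll\frac{m_im_j}{n^2rM^{7/4}}\le\frac{m_j}{n^2rM^{3/4}}.
$$
Summation by means of \eqref{sums} proves (c).

Only the second part of \eqref{K} is left. From \eqref{Kas}, \eqref{aj}, \eqref{bi} and \eqref{G0},
$$
K_{ji}=\frac{\sin\theta_i}{n|z_j-z_i|}\Big(1+O\Big(\delta+\frac1{\ln n}+\frac1{m_i}+\frac1{r^{3/4}}\Big)\Big).
$$
The factor in front is of order $m_i/(rM)\le1/r$. The error terms therefore contribute $O(1+\delta\ln n)$ to the sum over $i$. The function $\sin\theta/|z_j-\cos\theta|$ is monotone on each side of $\theta_j$, and the points $\theta_i$ interlace the points $\theta_k$. Hence
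$$
\sum_{i\ne j}\frac{\sin\theta_i}{n|z_j-z_i|}=\sum_k\frac{\sin\theta_k}{n|z_j-z_k|}+O(1)=L^0(z_j)+O(1)=\frac2\pi\ln n+O(1).
$$
This completes the proof of Lemma \ref{L2}.\hfill$\Box$

\section{Discussion}

Proposition \ref{P1} places $\Lambda_n^*$ somewhere between the smallest and the largest local maximum for the Chebyshev nodes. Formula \eqref{mean} says where:
$$
\Lambda_n^*=\frac{\sum_jw_j^0\lambda_j^0}{\sum_jw_j^0}+O\Big(\frac1{n^2\ln n}\Big).
$$
The weights are approximately proportional to the lengths of the gaps. This explains the second term of \eqref{main}. The excess of $\lambda_j^0$ over $\chi_n$ is roughly $\pi/(16n^2(1-x^2))$ at $x=z_j$, and its integral against $dx/2$ diverges logarithmically at both ends. The large maxima near $\pm1$, which determine the Lebesgue constant of the extended Chebyshev nodes, carry a weight of order only $n^{-2}$. Theorem \ref{T2} shows that moving the nodes by $O(1/(n^2\ln n))$ is enough to level them.

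We have not found a closed formula for the optimal nodes. For large $n$, however, the proof constructs them exactly: up to an affine map, they are the value at $s=1$ of the solution of \eqref{ode}, whose coefficients are given by \eqref{Kexact}.

Our results are asymptotic, and the threshold in Theorem \ref{T3} has not been computed. Some threshold is needed, because the upper bound $\chi_n+\pi\ln n/(16n^2)$ fails for $n=3$ and $n=4$. The results of \cite{LLXZ} on the Landau constants hold for every $n$ and at every order, which suggests the following.

\begin{qe}
Does $n^2(\Lambda_n^*-\chi_n)-\frac\pi{16}\ln n$ have a complete asymptotic expansion in powers of $1/\ln n$? Is the sequence $\Lambda_n^*$ concave for all $n\ge3$?
\end{qe}

\end{document}
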